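\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\nA}{\mathbf{A}}
\newcommand{\mult}{\operatorname{mult}}

\title[Park's degree bound for complete intersections]{A short proof of Park's degree bound\\ for complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M10, 14N25, 14C05}
\keywords{small degree, complete intersection, Hilbert scheme of points, tangent section}

\begin{document}

\begin{abstract}
Park proved that a smooth projective variety of large dimension $n$ and of degree at most about $0.79\cdot n^{2/3}$ is a complete intersection. We give a short proof of his theorem in its exact form. The proof consists of a dimension count on the Hilbert scheme of points and a multiplicity count on a tangent linear section.
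\end{abstract}

\maketitle

\section{Introduction}

\noindent We work over $\mathbf{C}$, and we fix a smooth irreducible non-degenerate projective variety $X\subseteq\nP^r$. Its dimension, codimension and degree are denoted by $n$, $e$ and $d$. Hartshorne \cite{Hartshorne} conjectured that $X$ is a complete intersection whenever $n\geq 2e+1$, and he proved this when $n$ is sufficiently large in terms of $d$. Barth--Van de Ven \cite{Barth} showed that $n\geq \frac52 d(d-1)$ is enough, and Bertram--Ein--Lazarsfeld \cite[Corollary 3]{BEL} used vanishing theorems to show that $2ed\leq r$ is enough. See \cite{ESS} for another approach and for further history, including work of Huneke and of Ran. Our starting point is an elementary proof of the following criterion.

\begin{theorem}\label{thm:ed}
If $ed\leq r$, then $X\subseteq\nP^r$ is a complete intersection.
\end{theorem}

To prove it, we project the affine cone over $X$ finitely onto $\nA^{n+1}$. The fibers define a map from $\nA^{n+1}\setminus\{0\}$ to a subvariety of dimension $e(d-1)\leq n$ of the Hilbert scheme of $d$ points in $\nP^e$. Since the target is so small, the map extends over the origin, and it takes the same value at some other point. The fiber over that point is both homogeneous and a local complete intersection, and this forces $X$ to be a complete intersection.

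\medskip

Our aim is to deduce the main theorem of Park \cite{Park}.

\begin{theorem}[{\cite[Theorem 1.2]{Park}}]\label{thm:main}
The variety $X\subseteq\nP^r$ is a complete intersection provided that
$$
n\geq 2e+1\qquad\text{and}\qquad d\leq\sqrt[3]{\frac{(n+e^2-2e+2)^2}{2}}+2.
$$
\end{theorem}

Park first treats the range $d\leq (n+2)/e+e$, which contains the range of Theorem \ref{thm:ed}. For this he uses Koszul cohomology together with theorems of Barth--Larsen, Zak, Noma, Netsvetaev, Fujita and Ballico--Chiantini. He also needs the inequality $d\geq e^2/2+2$, which he derives from the work of Ionescu--Russo on conic-connected manifolds and from a classification due to Russo.

Recently Fedorov \cite{Fedorov} proved the Barth--Ionescu conjecture: if $d\leq n-1$, then $X$ is a complete intersection or the Grassmannian $\mathbf{G}(1,4)\subseteq\nP^9$. Combined with Park's inequality, this gives a second proof of Theorem \ref{thm:main}. Fedorov applies Mori theory to the flag bundle of the normal bundle. He also uses Castelnuovo's bound, the theorems of Barth--Larsen, Zak and Fujita, Riemann--Roch, and Kodaira vanishing. We do not recover his sharp bound.

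In the proof given here, the only input beyond standard facts on Hilbert schemes, linear sections and multiplicities is Zak's theorem on tangencies. Zak's theorem shows that $j$ hyperplanes tangent to $X$ at one point meet $X$ properly if $j$ is not too large. The resulting section has a point of multiplicity at least $2^j$, so $d$ is exponentially large in $e$ (Proposition \ref{prop:degree}). Theorem \ref{thm:main} follows from this and Theorem \ref{thm:ed} by arithmetic. No result of \cite{Park}, \cite{Fedorov} or \cite{BEL} is used.

Both steps have precedents. Looking for a cone inside $X$ is in the spirit of the study of lines through a point by Barth--Van de Ven \cite{Barth, BV}. Finding a special linear section by counting conditions is the mechanism of Coand\u{a}'s proof \cite{Coanda} of the Babylonian tower theorem (see also \cite{Flenner}), which is the argument closest to our proof of Theorem \ref{thm:ed} that we know. He counts obstructions on infinitesimal neighborhoods, where we use the dimension of a Hilbert scheme. Intersecting tangent divisors to produce a point of high multiplicity is a familiar device, used systematically by Pukhlikov \cite{Pukhlikov}.

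\medskip

Section \ref{sec:sections} contains the facts on linear sections and the lower bounds for the degree. Theorems \ref{thm:ed} and \ref{thm:main} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}, respectively.

\section{Linear sections and lower bounds for the degree}\label{sec:sections}

\subsection{Sections that are cones}\label{subsec:cones}
All intersections are scheme-theoretic, and the homogeneous ideal of a projective scheme always means the saturated one. Let $\Lambda=\{h_1=\cdots=h_j=0\}$ be a linear subspace of codimension $j\leq n$ in $\nP^r$, and assume that $Y:=X\cap\Lambda$ has dimension $n-j$. For $0\leq i\leq j$, put
$$
\Lambda_i:=\{h_1=\cdots=h_i=0\},\qquad X_i:=X\cap\Lambda_i,\qquad \sI_i:=\sI_{X_i|\Lambda_i}.
$$
A hyperplane lowers the dimension by at most one, so $\dim X_i=n-i$. Hence $X_i$ is Cohen--Macaulay of pure dimension $n-i$ and degree $d$. For $i<j$ and $m\in\mathbf{Z}$, we have an exact sequence
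\begin{equation}\label{eq:restriction}
0\longrightarrow\sI_i(m-1)\xrightarrow{\ h_{i+1}\ }\sI_i(m)\longrightarrow\sI_{i+1}(m)\longrightarrow0.
\end{equation}
Given $x\in Y$, choose coordinates $z_0,\ldots,z_{r-j}$ on $\Lambda$ with $x=(1:0:\cdots:0)$. We call $Y$ a \emph{cone with vertex $x$} if its homogeneous ideal $I_{Y|\Lambda}$ is generated by forms in $z_1,\ldots,z_{r-j}$. When $Y$ is reduced of positive dimension, this just says that $Y$ is a union of lines through $x$.

\begin{lemma}\label{lem:cone}
Suppose that $Y$ is a cone with vertex $x\in Y$. If $\dim Y\geq1$, or if $X$ is arithmetically Cohen--Macaulay, then $X\subseteq\nP^r$ is a complete intersection.
\end{lemma}

\begin{proof}
The ideal $J\subseteq\mathbf{C}[z_1,\ldots,z_{r-j}]$ of $Y$ in the chart $z_0=1$ is homogeneous and generates $I_{Y|\Lambda}$. Since $X$ is defined by $e$ equations near $x$, the localization of $J$ at the origin has $e$ generators. By the graded Nakayama lemma, $J$ is generated by $e$ forms. Thus $Y\subseteq\Lambda$ is a complete intersection.

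We claim that $H^1(\sI_i(m))=0$ for all $i<j$ and all $m$. If $X$ is arithmetically Cohen--Macaulay, then \eqref{eq:restriction} and ascending induction on $i$ give $H^q(\sI_i(m))=0$ for $1\leq q\leq n-i$. If $\dim Y\geq1$, we use descending induction, starting from the vanishing of all $H^1(\sI_j(m))$ for the complete intersection $Y$. The vanishing for $i+1$ makes $H^1(\sI_i(m-1))\to H^1(\sI_i(m))$ surjective for every $m$, while $H^1(\sI_i(m))=H^0(\sO_{X_i}(m))=0$ for $m\ll0$. This proves the claim.

By the claim and \eqref{eq:restriction}, we have $I_{X_{i+1}|\Lambda_{i+1}}=I_{X_i|\Lambda_i}/h_{i+1}I_{X_i|\Lambda_i}$ for $i<j$. By Nakayama's lemma again, $I_{X|\nP^r}$ is generated by $e$ forms.
\end{proof}

\subsection{Tangent sections}
Write $T_xX\subseteq\nP^r$ for the embedded tangent space at $x\in X$. We use the following known results.
\begin{itemize}
\item[$(a)$] (Zak's theorem on tangencies \cite[Chapter I, Corollary 1.8]{Zak}.) For every hyperplane $H\subseteq\nP^r$, the set $\{x\in X\mid T_xX\subseteq H\}$ has dimension at most $e-1$.
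\item[$(b)$] (\cite[Theorem 14.9]{Matsumura}.) The quotient of a regular local ring $(R,\mathfrak m)$ by a regular sequence of $j$ elements of $\mathfrak m^2$ has multiplicity at least $2^j$.
\item[$(c)$] (\cite[Theorem 5.11]{Mumford}.) Let $V$ be an irreducible projective variety of positive dimension, and let $x$ be a point of the ambient space. If $V$ is a cone with vertex $x$, then $\deg V=\mult_xV$. Otherwise, the closure $V'$ of its projection from $x$ has the same dimension as $V$, and $\deg V-\mult_xV$ is a positive multiple of $\deg V'$.
\item[$(d)$] (\cite[Theorem 3.3.3]{Lazarsfeld}.) The intersection of $X$ with any linear subspace of codimension less than $n$ is connected.
\end{itemize}

\begin{proposition}\label{prop:degree}
Suppose that $X\subseteq\nP^r$ is not a complete intersection, and let $1\leq j\leq e$.
\begin{itemize}
\item[$(1)$] If $n\geq e+2j-2$, then $d\geq2^j$.
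\item[$(2)$] If $n\geq e+2j-1$, then $d\geq2^j+1$.
\item[$(3)$] If $n\geq e+2j$, then $d\geq2^j+e$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $e\geq2$, so $j<n$ in all three cases. Fix $x\in X$ and a linear subspace $\Lambda\supseteq T_xX$ of codimension $j$ in $\nP^r$, and put $Y:=X\cap\Lambda$. Let $\Sigma\subseteq Y$ be the locus where $\Lambda$ is not transverse to $X$. Away from $\Sigma$, the scheme $Y$ is smooth of dimension $n-j$. At each point of $\Sigma$, some hyperplane containing $\Lambda$ is tangent to $X$. The hyperplanes containing $\Lambda$ form a $\nP^{j-1}$, so $(a)$ gives
\begin{equation}\label{eq:sing}
\dim\Sigma\leq e+j-2.
\end{equation}

$(1)$ By \eqref{eq:sing}, $\dim\Sigma\leq n-j$. Hence $\dim Y=n-j$, and we are in the setting of Subsection \ref{subsec:cones}. The $j$ equations of $Y$ in $X$ vanish to order at least two at $x$, so $\mult_xY\geq2^j$ by $(b)$. Write the cycle of $Y$ as $\sum a_V[V]$, where $V$ runs over the irreducible components. Then
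\begin{equation}\label{eq:mult}
d-2^j\ \geq\ \deg Y-\mult_xY\ =\ \sum a_V(\deg V-\mult_xV),
\end{equation}
and every term of the sum is nonnegative by $(c)$.

$(2)$ Now $\dim\Sigma<\dim Y$. Being Cohen--Macaulay and generically reduced, $Y$ is reduced. By Lemma \ref{lem:cone}, some component $V$ is not a cone with vertex $x$. Its term in \eqref{eq:mult} is positive by $(c)$.

$(3)$ Now $\Sigma$ has codimension at least two in $Y$. So $Y$ is normal by Serre's criterion, and hence integral by $(d)$. The same applies to each $X_i$, so $H^1(\sI_i)=0$. Starting from $H^0(\sI_0(1))=0$, the sequences \eqref{eq:restriction} with $m=1$ then show that $Y$ is non-degenerate in $\Lambda$. By Lemma \ref{lem:cone}, $Y$ is not a cone with vertex $x$. Its projection from $x$ is therefore a non-degenerate variety of codimension $e-1$, and so has degree at least $e$. We conclude by $(c)$ and \eqref{eq:mult}.
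\end{proof}

\section{Proof of Theorem \ref{thm:ed}}\label{sec:proof1}

\noindent The hypothesis says that $e(d-1)\leq n$. We may assume that $d\geq2$, so that $e,n\geq1$.

Choose coordinates $u_0,\ldots,u_n,y_1,\ldots,y_e$ on $\nP^r$ such that $X$ does not meet $\{u_0=\cdots=u_n=0\}$. Let $C\subseteq\nA^{n+1}\times\nA^e$ be the affine cone over $X$. The projection
$$
\pi\colon C\longrightarrow\nA^{n+1}
$$
is finite of degree $d$. It is flat over $U:=\nA^{n+1}\setminus\{0\}$, because $\pi^{-1}(U)=C\setminus\{0\}$ is smooth. Let $\Gamma_u\subseteq\nA^e\subseteq\nP^e$ be the scheme-theoretic fiber over $u\in\nA^{n+1}$. The fiber $\Gamma_0$ is supported at the origin, and its ideal in $\mathbf{C}[y_1,\ldots,y_e]$ is homogeneous.

The trace of $y_i$ under $\pi$ is a regular function on $U$ which is homogeneous of degree one, so it is a linear form in $u$. After replacing $y_i$ by $y_i-\frac1d\operatorname{Tr}(y_i)$, we may assume that the general $\Gamma_u$ consists of $d$ distinct points of $\nA^e$ with sum zero. Let $Z\subseteq\operatorname{Hilb}^d(\nP^e)$ be the closure of the locus of all sets of $d$ distinct points of $\nA^e$ with sum zero. This is an irreducible projective variety with
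$$
\dim Z=e(d-1)\leq n,
$$
and $u\mapsto[\Gamma_u]$ is a morphism $\varphi\colon U\to Z$.

\begin{lemma}\label{lem:extend}
The map $\pi$ is flat, and $u\mapsto[\Gamma_u]$ is a morphism $\nA^{n+1}\to Z$.
\end{lemma}

\begin{proof}
Let $G\subseteq\nA^{n+1}\times Z$ be the closure of the graph of $\varphi$, and let $G_0\subseteq Z$ be its set-theoretic fiber over the origin. Let $F\subseteq G\times\nP^e$ be the pullback of the universal family. As $F$ is flat over the integral scheme $G$, it is the scheme-theoretic closure of its part over $U$, which is $\pi^{-1}(U)$. Since $\pi$ is finite, $C$ is closed in $\nA^{n+1}\times\nP^e$, and so $F\subseteq G\times_{\nA^{n+1}}C$. Thus every scheme parametrized by $G_0$ lies in $\Gamma_0$ and is supported at one point. Hence $G_0\neq Z$, and $\dim G_0<n$.

Embed $Z$ in some $\nP^N$. Since $\operatorname{Pic}(U)=0$ and regular functions on $U$ are polynomials, we can write $\varphi=(f_0:\cdots:f_N)$ with polynomials $f_i$ having no common zero in $U$. Then $G$ is the blow-up of $\nA^{n+1}$ along the ideal $(f_0,\ldots,f_N)$. If all the $f_i$ vanished at the origin, then $G_0$ would be the support of the exceptional Cartier divisor, and would have dimension $n$. So some $f_i(0)$ is nonzero. Therefore $\varphi$ extends to $\nA^{n+1}$, and $G=\nA^{n+1}$. The flat family $F$ is then the closure of $C\setminus\{0\}$, which is $C$.
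\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ed}]
By Lemma \ref{lem:extend}, $C$ is finite and flat over $\nA^{n+1}$, so $X$ is arithmetically Cohen--Macaulay. Since $\dim Z<n+1$, every nonempty fiber of the morphism $\nA^{n+1}\to Z$ has positive dimension. Hence there is $u\neq0$ with $\Gamma_u=\Gamma_0$ as subschemes of $\nA^e$.

Consider the linear subspace $\Lambda:=\{(su:y)\mid(s:y)\in\nP^e\}$ of codimension $n$ in $\nP^r$. The section $X\cap\Lambda$ lies in the chart $s=1$, where it equals $\Gamma_u$. The ideal of $\Gamma_u=\Gamma_0$ is homogeneous in $y$, so $X\cap\Lambda$ is a zero-dimensional cone with vertex $(u:0)$. Lemma \ref{lem:cone} finishes the proof.
\end{proof}

\begin{remark}
The Segre threefold $\nP^1\times\nP^2\subseteq\nP^5$ has $ed=r+1$, so $r$ cannot be replaced by $r+1$ in Theorem \ref{thm:ed}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof2}

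\noindent It remains to compare the bounds obtained so far.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $n\geq2e+1$ and that $X$ is not a complete intersection. In particular, $e\geq2$. Put
$$
t:=d-2\qquad\text{and}\qquad M:=n+e^2-2e+2.
$$
We must show that $M^2<2t^3$.

\medskip

\noindent\emph{Case 1: $n\geq3e$.} Proposition \ref{prop:degree}\,$(3)$ with $j=e$ gives $t\geq2^e+e-2\geq e^2$. Theorem \ref{thm:ed} gives $n+e<ed$, that is, $n\leq et+e-1$. Since $e^2-e+1\leq\frac38e^3$ for $e\geq2$, we obtain
$$
M\ \leq\ et+e^2-e+1\ \leq\ et+\frac38e^3\ \leq\ \frac{11}{8}\,t^{3/2}.
$$
Hence $M^2\leq\frac{121}{64}t^3<2t^3$.

\medskip

\noindent\emph{Case 2: $2e+1\leq n\leq3e-1$.} Put $k:=\lfloor(n-e)/2\rfloor$. Then $k+1\leq e\leq2k$, and
$$
M=(n-e)+e(e-1)+2\ \leq\ (2k+1)+2k(2k-1)+2=4k^2+3.
$$
If $k=1$, then $e=2$ and $n=5$. Proposition \ref{prop:degree}\,$(2)$ with $j=2$ gives $t\geq3$, so $2t^3\geq54>49=M^2$. If $k\geq2$, then Proposition \ref{prop:degree}\,$(1)$ with $j=k+1$ gives $t\geq2^{k+1}-2$, so
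$$
2t^3\ \geq\ 16(2^k-1)^3\ >\ (4k^2+3)^2\ \geq\ M^2.
$$
The middle inequality reads $432>361$ for $k=2$. It persists for larger $k$, because passing from $k$ to $k+1$ multiplies its left side by more than $8$ and its right side by at most $(3/2)^4<8$.
\end{proof}

Park also states a bound that depends only on $n$, which he deduces using the classifications of del Pezzo and Mukai manifolds. Proposition \ref{prop:degree} can replace these as well.

\begin{corollary}[\cite{Park}]
If $d\leq n-2$ and $d\leq\sqrt[3]{(n+2)^2/2}+2$, then $X\subseteq\nP^r$ is a complete intersection.
\end{corollary}

\begin{proof}
Suppose not. Then $e\geq2$, so $n+2\leq n+e^2-2e+2$, and Theorem \ref{thm:main} forces $n\leq2e$. Since $e+1\leq d\leq n-2$, the integer $k:=\lfloor(n-e)/2\rfloor$ satisfies $1\leq k\leq e$. Proposition \ref{prop:degree}\,$(3)$ with $j=k$ gives $d\geq2^k+e\geq2k+e\geq n-1$, a contradiction.
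\end{proof}

\end{document}
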